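\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Ac}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\dn}{\downarrow}
\newcommand{\what}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{Ad}

\begin{document}

\title[A short proof of categorical Landstad duality]
{A short proof of categorical Landstad duality for actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kaliszewski and Quigg proved that the reduced and full crossed products
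by a locally compact group $G$ are equivalences from the category of
actions of $G$ to comma categories of normal and maximal coactions,
respectively. We give a short proof of both statements. It rests on one
proposition, which characterizes the coefficient algebra among the closed
linear subspaces of a multiplier algebra. Landstad's theorem is not
assumed, and we use neither operator-valued weights, nor Imai--Takai
duality, nor maximalization.
\end{abstract}

\maketitle

\section*{Introduction}

Landstad \cite{lan} showed that a reduced crossed product by a locally
compact group $G$ can be recognized from two pieces of structure: a
coaction of $G$ and a unitary representation of $G$ compatible with it.
Kaliszewski and Quigg treated full crossed products in \cite{KQ07}, and in
\cite[Theorems~4.1 and~5.1]{KQ} they strengthened both results to
equivalences of categories. Our purpose is to prove these two equivalences
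directly. They appear below as Theorems~\ref{reduced} and~\ref{full}, with
no restriction on the group or on the algebras.

The proof in \cite{KQ} has three separate stages. Landstad's theorem,
transferred from reduced to normal coactions by means of \cite{Q94},
supplies the objects. The arrows are handled by checking Landstad's
conditions and then extracting nondegeneracy from Imai--Takai duality.
Finally, full crossed products are reached through an equivalence between
maximal and normal coactions, which depends on the existence \cite{ekq}
and the universal property \cite{fischer} of maximalizations. The later
account \cite{KOQ} builds on these results.

Here the first two stages are replaced by Proposition~\ref{unique}. It
says that, given the coaction and the representation, exactly one closed
\emph{subspace} $A$ of the multiplier algebra has three simple properties.
If $\sigma$ is an arrow into a second system, with subspace $A'$, then the
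closed span of $\sigma(A)A'$ has the same three properties, and so it
equals $A'$. This equality shows at once that $A$ is an algebra (take
$\sigma=\id$), that $\sigma$ maps $A$ into $M(A')$, and that it does so
nondegenerately. Moreover, the proposition holds for every coaction,
normal or not. The third stage therefore disappears: each of the two
theorems needs only the computation of one kernel.

Two ideas are borrowed. The description of $A$ by slice maps is due to
Vaes, who used it to extend Landstad's theorem to regular quantum groups
\cite[Theorem~6.7]{vaes}; it was developed further by Roy and Woronowicz
\cite{RW}. Our three properties, and the calculations which establish
them, are adapted from that work. There the coactions are reduced, and
uniqueness is asserted among $C^*$-subalgebras. The idea of obtaining
nondegeneracy from a density criterion for the subspace $\sigma(A)A'$ is
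due to Kasprzak \cite[Lemma~2.6 and Proposition~2.7]{kas}, who carried it
out for abelian groups, with Landstad's theorem and its averaging map
already in hand. Our contribution is the observation that uniqueness among
subspaces can be proved \emph{first}, for arbitrary groups and arbitrary
full coactions, and that Landstad's theorem and both equivalences then
follow from it in a few lines each.

Section~\ref{prelim} fixes the definitions, Section~\ref{coeff} contains
the main argument, and Sections~\ref{sec normal} and~\ref{sec maximal}
deduce the two theorems. The equivalence between all maximal and all
normal coactions \cite[Theorem~3.3]{KQ} is neither used nor reproved.

\section{Preliminaries}\label{prelim}

Our conventions agree with those of \cite{KQ}, and
\cite[Appendix~A]{ekqr} is a general reference. Tensor products are
minimal, square brackets denote closed linear span, and
$\KK=\KK(L^2(G))$. We write $\lambda$ and $\rho$ for the left and right
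regular representations, and $m$ for the representation of $C_0(G)$ on
$L^2(G)$ by multiplication. With $\rt_s(f)(t)=f(ts)$, the Stone--von
Neumann theorem says that $m\times\rho$ is an isomorphism of
$C_0(G)\times_{\rt}G$ onto $\KK$ (see \cite[Theorem~4.24]{wil} for the
left-handed version).

\subsection*{Categories}
An \emph{arrow} $A\to B$ between $C^*$-algebras is a nondegenerate
homomorphism $A\to M(B)$. We extend arrows to multiplier algebras without
comment; injective arrows have injective extensions. If $A$ is a
$C^*$-subalgebra of $M(B)$ with $[AB]=B$, the extension of the inclusion
identifies $M(A)$ with the idealizer of $A$ in $M(B)$.

To show that a functor is an equivalence, it suffices to show that it is
full, faithful, and essentially surjective
\cite[Section~IV.4, Theorem~1]{mac}.

\subsection*{Actions and coactions}
Let $\delta_G$ be the comultiplication $s\mapsto s\otimes s$ of $C^*(G)$.
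A \emph{coaction} on $B$ is an arrow $\delta:B\to B\otimes C^*(G)$
satisfying
\[
(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta,
\qquad
[\delta(B)(1\otimes C^*(G))]=B\otimes C^*(G).
\]
Put $\delta_\lambda=(\id\otimes\lambda)\circ\delta:B\to M(B\otimes\KK)$.
Its range commutes with $1\otimes\rho$. Applying $\id\otimes\lambda$ to
the second axiom and multiplying by $1\otimes\KK$ gives
\begin{equation}\label{nd}
[\delta_\lambda(B)(1\otimes\KK)]=B\otimes\KK.
\end{equation}

With equivariant arrows, the actions of $G$ form a category $\Ac(G)$ and
the coactions form a category $\CC(G)$. We refer to the objects of the
comma category $(C^*(G),\delta_G)\dn\CC(G)$ as \emph{triples}. Thus a
triple $(B,\delta,u)$ consists of a coaction $(B,\delta)$ and a strictly
continuous unitary homomorphism $u:G\to M(B)$ with
\[
\delta(u_s)=u_s\otimes s\qquad(s\in G).
\]
An arrow $\sigma:(B,\delta,u)\to(B',\delta',u')$ of triples is an arrow
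$B\to B'$ with $\delta'\circ\sigma=(\sigma\otimes\id)\circ\delta$ and
$\sigma\circ u=u'$. We write $C_u=u(C^*(G))$, so that $[C_uB]=[BC_u]=B$.

Let $(A\times_\alpha G,i_A,i_G)$ be the full crossed product of an action
$(A,\alpha)$. A bounded strictly continuous function $G\to M(A)$ is a
multiplier of $A\otimes C_0(G)$, and we regard it as a multiplier of
$A\otimes\KK$ by means of $\id\otimes m$. The reduced crossed product
$A\times_{\alpha,r}G$ is the range of the regular representation
\[
\Lambda=\widetilde\alpha\times(1\otimes\lambda):
A\times_\alpha G\to M(A\otimes\KK),
\qquad \widetilde\alpha(a)(s)=\alpha_{s^{-1}}(a).
\]
Put $i_A^r=\Lambda\circ i_A$ and $i_G^r=\Lambda\circ i_G$. Both $i_A$ and
$i_A^r$ are injective. The dual coaction $\what\alpha$ is given by
\[
\what\alpha(i_A(a))=i_A(a)\otimes1,\qquad
\what\alpha(i_G(s))=i_G(s)\otimes s.
\]
An arrow $\phi:(A,\alpha)\to(A',\alpha')$ induces an arrow $\phi\times G$
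between the triples of the full crossed products, determined by
\begin{equation}\label{functor}
(\phi\times G)\circ i_A=i_{A'}\circ\phi,\qquad
(\phi\times G)\circ i_G=i_G.
\end{equation}
The same formulas with $i^r$ in place of $i$ define $\what\alpha^r$ and
$\phi\times_rG$.

\subsection*{Maximal and normal coactions}
Let $w_G\in M(C_0(G)\otimes C^*(G))$ be the function $s\mapsto s$. Arrows
$\tau:B\to D$ and $\mu:C_0(G)\to D$ form a \emph{covariant pair} for a
coaction $(B,\delta)$ if
\begin{equation}\label{cov}
(\tau\otimes\id)(\delta(b))
=\ad\bigl((\mu\otimes\id)(w_G)\bigr)(\tau(b)\otimes1)\qquad(b\in B).
\end{equation}
The crossed product $B\times_\delta G=[j_B(B)j_G(C_0(G))]$ comes with a
universal covariant pair $(j_B,j_G)$, and with the dual action
$\what\delta_s=j_B\times(j_G\circ\rt_s)$. The regular covariant pair
$(\delta_\lambda,1\otimes m)$ gives the canonical surjection
\[
\Phi_B=\delta_\lambda\times(1\otimes m)\times(1\otimes\rho):
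B\times_\delta G\times_{\what\delta}G\to B\otimes\KK.
\]
The coaction is \emph{maximal} if $\Phi_B$ is injective, and
\emph{normal} if $j_B$ is injective. The corresponding full subcategories
of $\CC(G)$ are $\CC^m(G)$ and $\CC^n(G)$.

Note that $\delta$ is normal if and only if $\delta_\lambda$ is injective.
Indeed, $\delta_\lambda$ factors through $j_B$. In the other direction,
applying $\id\otimes\lambda$ to \eqref{cov} shows that $j_B(b)\otimes1$ is
unitarily conjugate to $(j_B\otimes\id)(\delta_\lambda(b))$.

\subsection*{Slice maps}
For $\xi,\eta\in L^2(G)$, let $S_{\xi,\eta}:M(B\otimes\KK)\to M(B)$ be the
slice map of the functional $T\mapsto(T\xi,\eta)$. It has norm at most
$\|\xi\|\|\eta\|$. We have $S_{\xi,\eta}(y)^*=S_{\eta,\xi}(y^*)$, and
$\sigma\circ S_{\xi,\eta}=S_{\xi,\eta}\circ(\sigma\otimes\id)$ for every
arrow $\sigma$. For $b,c\in M(B)$, bounded operators $R,T$ on $L^2(G)$,
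and a bounded strictly continuous function $F:G\to M(B)$,
\begin{gather*}
S_{\xi,\eta}\bigl((b\otimes R^*)y(c\otimes T)\bigr)
=b\,S_{T\xi,R\eta}(y)\,c,\\
S_{\xi,\eta}(F)=\int_G F(s)\,\xi(s)\overline{\eta(s)}\,ds.
\end{gather*}

\section{Coefficient spaces}\label{coeff}

The coactions in this section need not be normal or maximal.

\begin{defn}\label{def}
A \emph{coefficient space} for a triple $(B,\delta,u)$ is a norm-closed
linear subspace $X$ of $M(B)$ such that
\begin{enumerate}
\item $\delta(x)=x\otimes1$ for every $x\in X$;
\item $s\mapsto u_sxu_s^*$ is a norm-continuous map of $G$ into $X$ for
every $x\in X$;
\item $[XC_u]=B$.
\end{enumerate}
\end{defn}

For example, $i_A(A)$ is a coefficient space for
$(A\times_\alpha G,\what\alpha,i_G)$, and $i_A^r(A)$ is one for
$(A\times_{\alpha,r}G,\what\alpha^r,i_G^r)$.

Given a triple, let $U\in M(B\otimes\KK)$ be the unitary defined by the
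function $t\mapsto u_t$. The identities $u_t^*u_su_{s^{-1}t}=1$ and
$u_t^*u_{ts}=u_s$ say that
\begin{equation}\label{fell}
U^*(u_s\otimes\lambda_s)U=1\otimes\lambda_s,\qquad
U^*(1\otimes\rho_s)U=u_s\otimes\rho_s.
\end{equation}
Define an arrow $\Theta:B\to B\otimes\KK$ by
\[
\Theta(b)=U^*\delta_\lambda(b)U.
\]
For $s\in G$, and for $x\in M(B)$ with $\delta(x)=x\otimes1$, we then have
\begin{equation}\label{theta}
\Theta(u_s)=1\otimes\lambda_s,\qquad
\Theta(x)=(t\mapsto u_t^*xu_t).
\end{equation}

\begin{prop}\label{unique}
Every triple $(B,\delta,u)$ has exactly one coefficient space, namely
\[
A=\bigl[S_{\xi,\eta}(\Theta(b)):b\in B,\ \xi,\eta\in L^2(G)\bigr].
\]
\end{prop}

\begin{proof}
Let $X$ be a coefficient space. For $x\in X$ and $c\in C^*(G)$,
\eqref{theta} gives
\[
S_{\xi,\eta}\bigl(\Theta(xu(c))\bigr)
=\int_G u_t^*xu_t\,(\lambda(c)\xi)(t)\,\overline{\eta(t)}\,dt.
\]
By (iii), the left sides span a dense subspace of $A$. By (ii), the right
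sides lie in $X$. They also approximate $x$, because
$t\mapsto u_t^*xu_t$ is bounded and norm continuous and the functions
$(\lambda(c)\xi)\overline\eta$ are dense in $L^1(G)$. Hence $X=A$.

It remains to check that $A$ has the three properties.

(i) Let $W\in M(C^*(G)\otimes\KK)$ be the function $t\mapsto t$, that is,
the unitary $U$ of the triple $(C^*(G),\delta_G,\id)$. By \eqref{fell} we
have $(\id\otimes\lambda)(\delta_G(c))=W(1\otimes\lambda(c))W^*$. Thus, in
leg notation for $B\otimes C^*(G)\otimes\KK$, the coaction identity gives
\[
(\delta\otimes\id)(\delta_\lambda(b))
=W_{23}\,\delta_\lambda(b)_{13}\,W_{23}^*.
\]
Since $\delta(u_t)=u_t\otimes t$, we also have
$(\delta\otimes\id)(U)=W_{23}U_{13}$. Therefore
$(\delta\otimes\id)(\Theta(b))=\Theta(b)_{13}$, and slicing the third leg
gives (i).

(ii) Since $\delta_\lambda(b)$ commutes with $1\otimes\rho_s$,
\eqref{fell} shows that $\Theta(b)$ commutes with $u_s\otimes\rho_s$.
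Hence
\[
u_s\,S_{\xi,\eta}(\Theta(b))\,u_s^*=S_{\rho_s\xi,\rho_s\eta}(\Theta(b)),
\]
which lies in $A$ and is norm continuous in $s$. Both properties pass to
the closed linear span.

(iii) Since $U=(u\otimes\id)(W)$, we have
$U(C_u\otimes\KK)=C_u\otimes\KK$. So \eqref{nd} gives
\[
[\Theta(B)(C_u\otimes\KK)]
=U^*[\delta_\lambda(B)(C_u\otimes\KK)]
=U^*(B\otimes\KK)=B\otimes\KK.
\]
Taking the closed span of all slices of each side gives $[AC_u]=B$.
\end{proof}

\begin{cor}\label{arrows}
The coefficient space $A$ of a triple $(B,\delta,u)$ is a $C^*$-algebra
with $[AB]=B$, and $\alpha=\ad u$ is an action on $A$. Every arrow
$\sigma:(B,\delta,u)\to(B',\delta',u')$ restricts to an arrow
$(A,\alpha)\to(A',\alpha')$ in $\Ac(G)$.
\end{cor}

\begin{proof}
The subspace $[\sigma(A)A']$ of $M(B')$ inherits properties (i) and (ii)
from $A$ and $A'$, because $\sigma$ is equivariant and $\sigma\circ u=u'$.
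It has property (iii) because
\[
[\sigma(A)A'C_{u'}]=[\sigma(A)B']=[\sigma(A)C_{u'}B']=[\sigma(B)B']=B'.
\]
By uniqueness,
\begin{equation}\label{key}
[\sigma(A)A']=A'.
\end{equation}
For $\sigma=\id$ these two displays give $[AB]=B$ and $[AA]=A$. The
formula in Proposition~\ref{unique} shows that $A^*=A$, so $A$ is a
$C^*$-algebra, and $\alpha$ is an action by (ii). For general $\sigma$,
\eqref{key} and its adjoint say that $\sigma$ maps $A$ nondegenerately
into $M(A')$. This map is equivariant because $\sigma\circ u=u'$.
\end{proof}

We call $(A,\alpha)$ the \emph{coefficient action} of the triple. By
uniqueness, $i_A$ and $i_A^r$ identify any action with the coefficient
actions of its full and reduced crossed products.

\begin{cor}\label{ff}
The full and reduced crossed products are full and faithful functors from
$\Ac(G)$ to $(C^*(G),\delta_G)\dn\CC(G)$.
\end{cor}

\begin{proof}
Let $\sigma$ be an arrow between the triples of $A\times_\alpha G$ and
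$A'\times_{\alpha'}G$. By \eqref{functor}, $\sigma=\phi\times G$ if and
only if $\sigma\circ i_A=i_{A'}\circ\phi$. Such an arrow $\phi$ in
$\Ac(G)$ exists by Corollary~\ref{arrows}, and it is unique because
$i_{A'}$ is injective. The same argument applies with $i^r$ in place
of~$i$.
\end{proof}

\begin{cor}\label{objects}
Let $(A,\alpha)$ be the coefficient action of $(B,\delta,u)$, and let
$\iota:A\to M(B)$ be the inclusion. Then
\[
\pi=\iota\times u:(A\times_\alpha G,\what\alpha,i_G)\to(B,\delta,u)
\]
is an arrow of triples with range $B$, and
$\ker(\delta_\lambda\circ\pi)=\ker\Lambda$.
\end{cor}

\begin{proof}
The range of $\pi$ is $[AC_u]=B$, and $\pi\circ i_G=u$. The arrows
$\delta\circ\pi$ and $(\pi\otimes\id)\circ\what\alpha$ agree on $i_A(A)$
and on $i_G(G)$, so they are equal. In the same way, \eqref{theta} gives
$\Theta\circ\pi=(\iota\otimes\id)\circ\Lambda$. This proves the last
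assertion, since $\iota\otimes\id$ is injective and
$\ker\Theta=\ker\delta_\lambda$.
\end{proof}

\section{Actions and normal coactions}\label{sec normal}

The reduced case needs nothing further.

\begin{thm}[{\cite[Theorem~4.1]{KQ}}]\label{reduced}
The assignments
\[
(A,\alpha)\mapsto(A\times_{\alpha,r}G,\what\alpha^r,i_G^r),
\qquad \phi\mapsto\phi\times_rG
\]
define an equivalence of categories
$\Ac(G)\to(C^*(G),\delta_G)\dn\CC^n(G)$.
\end{thm}

\begin{proof}
In Corollary~\ref{objects}, $\pi$ is onto and
$\ker(\delta_\lambda\circ\pi)=\ker\Lambda$. Hence $\delta$ is normal if
and only if $\ker\pi=\ker\Lambda$. For the triple of a reduced crossed
product we have $\pi=\Lambda$, so $\what\alpha^r$ is normal. For any
triple with $\delta$ normal, $\pi$ descends to an isomorphism
\[
(A\times_{\alpha,r}G,\what\alpha^r,i_G^r)\cong(B,\delta,u).
\]
Thus the functor takes values in the stated category and is essentially
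surjective. It is full and faithful by Corollary~\ref{ff}.
\end{proof}

\begin{rem}
Landstad's description of the elements of $A$ is another case of
Proposition~\ref{unique}. For any triple, let $L$ consist of those
$x\in M(B)$ for which $\delta(x)=x\otimes1$, the map $s\mapsto u_sxu_s^*$
is norm continuous, and $xC_u\subset B$. Then $L$ is a closed
$\ad u$-invariant subspace containing $A$. It is therefore a coefficient
space, and $L=A$. For normal and maximal coactions this recovers the
descriptions in \cite[Theorem~3]{lan} and \cite[Theorem~2.2]{KOQ}.
\end{rem}

\section{Actions and maximal coactions}\label{sec maximal}

For a maximal coaction we show, straight from the definition, that the
surjection $\pi$ is injective. The comparison of canonical surjections
used for this is a familiar device; compare
\cite[Proposition~3.1(i)]{KQ}.

\begin{thm}[{\cite[Theorem~5.1]{KQ}}]\label{full}
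The assignments
\[
(A,\alpha)\mapsto(A\times_\alpha G,\what\alpha,i_G),
\qquad \phi\mapsto\phi\times G
\]
define an equivalence of categories
$\Ac(G)\to(C^*(G),\delta_G)\dn\CC^m(G)$.
\end{thm}

The statement presupposes the known fact that $\what\alpha$ is maximal;
see Lemma~\ref{dual} below.

\begin{proof}
By Corollary~\ref{ff}, only essential surjectivity is at issue. Let
$(B,\delta,u)$ be a triple with $\delta$ maximal, let $(A,\alpha)$ be its
coefficient action, and write $(Q,\eps)=(A\times_\alpha G,\what\alpha)$.
We show that the surjection $\pi:Q\to B$ of Corollary~\ref{objects} is
injective.

Applying that corollary to $(B,\delta,u)$, and then to $(Q,\eps,i_G)$,
whose surjection is the identity, we obtain
\[
\ker\pi\subset\ker\Lambda=\ker\eps_\lambda.
\]
So there is an arrow $\tau:B\to Q\otimes\KK$ with
$\tau\circ\pi=\eps_\lambda$. Since $\pi$ is equivariant and onto,
$(\pi\otimes\id)\circ\tau=\delta_\lambda$, and the covariance relation
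\eqref{cov} passes from $(\eps_\lambda,1\otimes m)$ to
$(\tau,1\otimes m)$. Moreover, $1\otimes\rho$ commutes with
$\tau(B)=\eps_\lambda(Q)$. We can therefore form
\[
\Psi=\tau\times(1\otimes m)\times(1\otimes\rho):
B\times_\delta G\times_{\what\delta}G\to M(Q\otimes\KK).
\]
Its range is $[\eps_\lambda(Q)(1\otimes\KK)]=Q\otimes\KK$ by \eqref{nd},
and
\[
(\pi\otimes\id)\circ\Psi=\Phi_B.
\]
As $\Phi_B$ is injective, $\pi\otimes\id$ is injective on $Q\otimes\KK$.
Hence $\pi$ is injective, and so it is an isomorphism of triples.
\end{proof}

To keep the paper self-contained, we include the standard argument for the
following lemma.

\begin{lem}[{\cite[Proposition~3.4]{ekq}}]\label{dual}
The dual coaction on $Q=A\times_\alpha G$ is maximal.
\end{lem}

\begin{proof}
Let $D$ be the domain of $\Phi_Q$. Let $k$, $v$, $\mu$, and $r$ be the
canonical maps into $M(D)$ of $A$, the first copy of $G$, $C_0(G)$, and
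the last copy of $G$, respectively. By the Stone--von Neumann theorem
there is an arrow $\kappa:\KK\to D$ with $\kappa\circ m=\mu$ and
$\kappa\circ\rho=r$.

By the definition of the dual action, $r$ commutes with $k$ and $v$.
Evaluate \eqref{cov} at $i_A(a)$ and at $i_G(s)$, and slice by elements of
the Fourier algebra, which is dense in $C_0(G)$. This shows that $k$
commutes with $\mu$ and that $v_s\mu(f)v_s^*=\mu(f(s^{-1}\,\cdot\,))$.
Hence $k$ commutes with $\kappa$, and
$\ad v_s\circ\kappa=\kappa\circ\ad\lambda_s$.

The unitaries $v'_s=\kappa(\lambda_s)^*v_s$ therefore commute with
$\kappa$. It follows that $v'$ is a strictly continuous homomorphism and
that $(k,v')$ is covariant for $\alpha$. Since $\KK$ is nuclear, the
commuting arrows $k\times v'$ and $\kappa$ combine to give an arrow
$\Omega:Q\otimes\KK\to D$. Now $\Phi_Q$ sends $k(a)$, $v_s$, and
$\kappa(T)$ to $i_A(a)\otimes1$, $i_G(s)\otimes\lambda_s$, and
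$1\otimes T$, and $\Omega$ sends these back. Thus
$\Omega\circ\Phi_Q=\id$.
\end{proof}

\begin{rem}
The two equivalences have a quasi-inverse given by one and the same
formula: send a triple to its coefficient action, and an arrow to its
restriction. Indeed, by \eqref{functor} the identifications $i_A$ and
$i_A^r$ are natural in $(A,\alpha)$. For a coaction which is neither
normal nor maximal, Corollary~\ref{objects} still places $B$ between the
full and reduced crossed products of its coefficient action.
\end{rem}

\end{document}
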